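\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\conv}{conv}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal A}

\title{The largest degree of a fewnomial map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $d(n,k)$ be the largest topological degree, on the positive orthant, of a generic map $\R^n_{>0}\to\R^n$ with $N=n+k+1$ monomials. Bihan computed it for $\min(n,k)\le2$, and bounded it by half the largest number $M(n,N)$ of facets of an $n$-polytope with $N$ vertices. We prove an inequality of Petrovsky type, $|\deg F|\le2^{-n}\sum_j\binom njh_j$, where $h$ is the $h$-vector of the Newton polytope. It improves Bihan's bound by a factor of order $\sqrt n$, and it gives the exact value $d(3,k)=d(k,3)=\lfloor3k/4\rfloor+1$. For every fixed $n$, it is asymptotically optimal up to a factor at most $3/2$, and $d(n,k)$ has the order of $M(n,N)/\sqrt n$ as soon as $k$ exceeds a constant times $n^4$. Finally, $d(n,n)$ has the same exponential growth rate as the largest number of Nash equilibria of a nondegenerate $n\times n$ bimatrix game. In particular, this rate is at least $1+\sqrt2$.
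\end{abstract}

\maketitle

\section*{Introduction}

Consider $N=n+k+1$ exponent vectors $a_1,\dots,a_N$ whose convex hull $P\subset\R^n$ has dimension $n$, and a real $n\times N$ matrix $C$ with columns $C_i$. They define the \emph{fewnomial map}
\[
F\colon\R^n_{>0}\to\R^n,\qquad F(x)=\sum_{i=1}^NC_i\,x^{a_i}.
\]
Bihan \cite{B1} showed that its Brouwer degree $\deg F$ is defined under the following condition:
\begin{itemize}
\item[(H)] the columns $C_i$ attached to the exponents on any one proper face of $P$ are contained in an open half-space.
\end{itemize}
We call $F$ \emph{generic} if the maximal minors of $C$, and those of the matrix with columns $(1,a_i)$, are all nonzero. Generic maps satisfy (H). Let $\mathcal D(n,k)$ be the set of the numbers $|\deg F|$ for generic $F$, and put $d(n,k)=\max\mathcal D(n,k)$. Thus $d(n,k)$ is the largest number of positive solutions which the degree of a generic system can guarantee.

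It is proved in \cite[Sections~7 and~8]{B1}, and in \cite{B2}, that
\begin{equation}\label{eq:sym}
\mathcal D(n,k)=\mathcal D(k,n),
\end{equation}
that $d(1,k)=1$ and $d(2,k)=\lfloor k/2\rfloor+1$, and that for $n,k\ge2$
\begin{equation}\label{eq:old}
d(n,k)<\tfrac12\min\big(M(n,N),M(k,N)\big).
\end{equation}
Here
\[
M(n,N)=\sum_{j=0}^n\binom{k+\min(j,n-j)}{k}
\]
is the number of facets of a cyclic $n$-polytope with $N$ vertices. Both papers leave $d(n,k)$ open for all $n,k\ge3$, beginning with $d(3,3)\le4$.

\subsection*{The upper bound}
Put
\[
\Phi(n,k)=\frac1{2^n}\sum_{j=0}^n\binom nj\binom{k+\min(j,n-j)}{k}.
\]

\begin{introtheorem}[Petrovsky inequality for the degree]\label{thm:A}
Assume (H). Let $T$ be a pulling triangulation of $\partial P$ on the vertices of $P$ (the boundary complex, if $P$ is simplicial), with $h$-vector $(h_0,\dots,h_n)$. Then
\[
|\deg F|\le\frac1{2^n}\sum_{j=0}^n\binom njh_j .
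\]
Moreover, $|\deg F|\le d(n,k)\le\min\big(\Phi(n,k),\Phi(k,n)\big)$.
\end{introtheorem}

For $n\ge2$, all the weights $2^{-n}\binom nj$ are at most $\frac12$, so Theorem~\ref{thm:A} contains \eqref{eq:old}. They are also at most $\sqrt{2/(\pi n)}$. Note that $F$ is not required to be generic.

\subsection*{Sharpness}
We have $\Phi(1,k)=1$, $\Phi(2,k)=\frac k2+1$ and $\Phi(3,k)=\frac{3k}4+1$. The first two values give back the known cases. The third one is optimal as well.

\begin{introtheorem}\label{thm:B}
For every $k\ge1$,
\[
\mathcal D(3,k)=\mathcal D(k,3)=\Big\{0,1,\dots,\Big\lfloor\frac{3k}4\Big\rfloor+1\Big\}.
\]
\end{introtheorem}

In particular $d(3,3)=3$. A map with seven monomials and degree $\pm3$ is given in Example~\ref{ex:three}. In higher dimension, we determine $d(n,k)$ up to a small absolute factor when $k$ is large. Write $\gamma_s=4^{-s}\binom{2s}s$, so that $\gamma_s\sim1/\sqrt{\pi s}$.

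\begin{introtheorem}\label{thm:C}
There is an absolute constant $c$ such that, for all $n,k\ge1$ and $r=\lceil n/2\rceil$,
\[
\tfrac12\gamma_{\lfloor r/2\rfloor}-c\,\frac{n^{3/2}}{\sqrt k}\ \le\ \frac{d(n,k)}{M(n,N)}\ \le\ \gamma_r .
\]
The ratio of $\gamma_r$ to $\frac12\gamma_{\lfloor r/2\rfloor}$ is at most $3/2$, and it tends to $\sqrt2$. Consequently, there are absolute constants $c_1,c_2>0$ such that, for $k\ge c_1n^4$,
\[
c_2\,\frac{M(n,N)}{\sqrt n}\le d(n,k)\le\sqrt{\frac2\pi}\,\frac{M(n,N)}{\sqrt n}.
\]
\end{introtheorem}

By \eqref{eq:sym}, the same holds with $n$ and $k$ exchanged.

\subsection*{The remaining range}
Let
\[
D(m,l)=\sum_{j=0}^{\min(m,l)}\frac{(m+l-j)!}{j!\,(m-j)!\,(l-j)!}
\]
be the Delannoy number. Let $E(n)$ be the largest number of Nash equilibria of a nondegenerate $n\times n$ bimatrix game.

\begin{introtheorem}\label{thm:D}
\begin{enumerate}
\item For $n,k\ge2$, $m=\lfloor n/2\rfloor$ and $l=\lfloor k/2\rfloor$,
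\[
d(n,k)\ge\max\Big(\binom{m+l}m,\ \frac{D(m,l)}{nk+2}\Big).
\]
\item The sequences $d(n,n)^{1/n}$ and $E(n)^{1/n}$ converge, and they have the same limit.
\end{enumerate}
\end{introtheorem}

We do not obtain the exact value of $d(n,k)$ for $n,k\ge4$. The smallest open case is now $6\le d(4,4)\le8$, where \eqref{eq:old} gave $13$. Theorem~\ref{thm:D}(2) locates the difficulty: a formula for $d(n,n)$ would give the growth rate of $E(n)$. This rate is only known to lie between $1+\sqrt2$ and $3\sqrt3/2$, see \cite{vS,ITS}. Theorems~\ref{thm:A} and~\ref{thm:D}(1) give exactly this interval for the degree.

\subsection*{The method}
By \cite{B1}, $\deg F$ is a signed count of the facets $\Gamma$ of $P$ for which a generic vector $u$ is a positive combination $\sum_{i\in\Gamma}\lambda_iC_i$. We write $\lambda_i=y_i^2$. Each facet then carries $2^n$ complex points $y$, which are real exactly when the facet is counted. This makes $2^n\deg F$ the signature of a quadratic form. A shelling of $P$ provides a large isotropic subspace, and Theorem~\ref{thm:A} follows.

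For the lower bounds, the difficulty is that the signs of neighbouring facets tend to cancel. We arrange that the sign of a facet is determined by a numerical statistic, and that a facet is counted only if this statistic exceeds a threshold. The sum is then a truncated alternating sum, which is large.

\subsection*{Previous work}
Bounding an index by means of a quadratic form and of the Euler--Jacobi formula is the method of Petrovsky and Oleinik \cite{PO}, Arnold \cite{Ar} and Khovanskii \cite{Kh}. We follow the scheme of \cite{Kh}, with a union of coordinate subspaces in place of the affine space. The substitute for the Euler--Jacobi formula (Lemma~\ref{lem:EJ}) is a form of the localization identity used in volume computations \cite{La} and for multi-fans \cite{HM}. For cross-polytopes, the degree is that of a linear complementarity problem, and examples of large degree were found by Morris \cite{Mo} and Stewart \cite{St}.

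The family of facets used for the Delannoy bound comes from von Stengel \cite{vS}. Bihan, Santos and Spaenlehauer \cite{BSS} used such families to produce many positive solutions, and Ickstadt, Theobald and von Stengel \cite{ITS} study them for non-square games. These works count solutions without signs. The number of positive solutions can be much larger than the degree: systems with $\binom{n+k}n$ of them are constructed in \cite{B3,WW}.

\subsection*{Organization}
Section~\ref{sec:dec} restates the problem in terms of decorated spheres. Sections~\ref{sec:pet}, \ref{sec:three}, \ref{sec:many} and~\ref{sec:games} prove Theorems~\ref{thm:A}, \ref{thm:B}, \ref{thm:C} and~\ref{thm:D}, in this order.

\section{Decorated spheres}\label{sec:dec}

Let $K$ be an oriented simplicial complex isomorphic to the boundary of a simplicial $n$-polytope, and let a vector $C_i\in\R^n$ be given for each vertex $i$. For an ordered facet $\Gamma=(i_1,\dots,i_n)$, let $o(i_1,\dots,i_n)=\pm1$ be its orientation. The number
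\[
\Delta_\Gamma=o(i_1,\dots,i_n)\det(C_{i_1},\dots,C_{i_n})
\]
does not depend on the ordering.

\begin{definition}
The pair $(K,C)$ is a \emph{decorated sphere} if $\Delta_\Gamma\ne0$ for every facet $\Gamma$. The \emph{sign} of $\Gamma$ is $w(\Gamma)=\sign\Delta_\Gamma$. For $u\in\R^n$, we denote by $\lambda^\Gamma=\lambda^\Gamma(u)$ the unique vector supported in $\Gamma$ such that $\sum_i\lambda^\Gamma_iC_i=u$. We say that $u$ \emph{selects} $\Gamma$ if $\lambda_i^\Gamma>0$ for all $i\in\Gamma$.
\end{definition}

Let $\Pi\colon K\to\R^n$ be the simplexwise affine map which sends $i$ to $C_i$. Whenever $\Pi$ has no zero, we write $\deg(K,C)$ for the degree of $\Pi/|\Pi|\colon K\to S^{n-1}$. It is unchanged by small perturbations of $C$. For a decorated sphere, and for $u$ not on the boundary of any of the cones $\cone(C_i,\ i\in\Gamma)$, counting the preimages of the direction $u$ gives
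\begin{equation}\label{eq:deg}
\deg(K,C)=\sum_{\Gamma\ \text{selected by}\ u}w(\Gamma).
\end{equation}
The link with fewnomial maps is \cite[Lemma~3.1]{B1}. It states that if (H) holds, and if $T$ is a triangulation of $\partial P$ with vertices among the $a_i$ which subdivides each face, then $\Pi$ has no zero on $T$ and $\deg F=\deg(T,C)$.

\begin{lemma}\label{lem:red}
\begin{enumerate}
\item $\mathcal D(n,k)$ is the set of the numbers $|\deg(K,C)|$, for the decorated spheres of dimension $n-1$ with at most $N$ vertices.
\item Assume (H), and let $T$ be as in Theorem~\ref{thm:A}. Then $\deg F=\deg(T,C')$ for some decorated sphere $(T,C')$. In particular $|\deg F|\le d(n,k)$.
\item $d(n,k)$ is nondecreasing in $n$ and in $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. If $F$ is generic, then $(\partial P,C)$ is a decorated sphere of degree $\deg F$. Conversely, realize $K$ by a polytope, and add interior points, with arbitrary columns, so as to have $N$ exponents. A small perturbation of the exponents and of the columns gives a generic map of degree $\pm\deg(K,C)$.

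2. Pulling the vertices of $P$ one after the other yields a simplicial polytope whose boundary is isomorphic to $T$ \cite[Section~5.2]{Gr}. Take for $C'$ a small generic perturbation of $C$.

3. This follows from 1 for $k$, and then from \eqref{eq:sym} for $n$.
\end{proof}

We use the following facts on a simplicial $n$-polytope \cite[Chapter~8]{Zi}. Its facets can be ordered in a shelling $\Gamma_1,\dots,\Gamma_f$. There are then subsets $R_a\subset\Gamma_a$ such that $R_a\not\subset\Gamma_b$ for $b<a$, and $h_j=\#\{a:\ |R_a|=j\}$. The Dehn--Sommerville relations $h_j=h_{n-j}$ hold. If there are at most $n+k+1$ vertices, then $h_j\le\binom{k+j}k$ \cite{McM}, so that there are at most $M(n,N)$ facets.

\section{A Petrovsky inequality}\label{sec:pet}

In this section $(K,C)$ is a decorated sphere with vertex set $[v]$. After a perturbation, we may assume that any $n$ of the vectors $C_i$ are linearly independent. For a facet $\Gamma$ we put
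\[
\kappa_\Gamma(u)=\Delta_\Gamma\prod_{i\in\Gamma}\lambda_i^\Gamma(u),
\]
which is a product of $n$ linear forms in $u$.

\begin{lemma}\label{lem:EJ}
If $p$ is a polynomial in $v$ variables of degree less than $n$, then
\[
\sum_\Gamma\frac{p(\lambda^\Gamma(u))}{\kappa_\Gamma(u)}=0 .
\]
\end{lemma}

\begin{proof}
We may assume that $p$ is homogeneous. The sum is then a homogeneous rational function of $u$ of negative degree, so it is enough to show that it has no pole.

For an ordered face $\tau=(i_1,\dots,i_{n-1})$, let $\ell_\tau(u)=\det(C_{i_1},\dots,C_{i_{n-1}},u)$. Distinct faces give nonproportional forms, by our assumption on $C$. If $\Gamma=\tau\cup\{i\}$ is a facet, Cramer's rule gives $\Delta_\Gamma\lambda_i^\Gamma=o(\tau,i)\,\ell_\tau$. Hence the only possible poles are simple poles along the hyperplanes $\{\ell_\tau=0\}$. Such a pole can only come from the two facets $\Gamma=\tau\cup\{i\}$ and $\Gamma'=\tau\cup\{i'\}$ which contain $\tau$. The sum of their two terms, multiplied by $\ell_\tau$, is
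\[
o(\tau,i)\frac{p(\lambda^\Gamma)}{\prod_{j\in\tau}\lambda_j^\Gamma}+o(\tau,i')\frac{p(\lambda^{\Gamma'})}{\prod_{j\in\tau}\lambda_j^{\Gamma'}} .
\]
We have $o(\tau,i')=-o(\tau,i)$, and $\lambda^\Gamma=\lambda^{\Gamma'}$ on $\{\ell_\tau=0\}$. So this expression vanishes on the hyperplane, and there is no pole.
\end{proof}

We now fix $u$ such that $\kappa_\Gamma=\kappa_\Gamma(u)\neq0$ for all $\Gamma$, and we put
\[
Z_\Gamma=\{y\in\mathbb C^v:\ y_i^2=\lambda_i^\Gamma\ \text{for all}\ i\in[v]\},\qquad Z=\bigsqcup_\Gamma Z_\Gamma .
\]
Each $Z_\Gamma$ has $2^n$ points, and they have support $\Gamma$. Let $\mathcal B$ be the real vector space of the functions $g\colon Z\to\mathbb C$ such that $g(\bar y)=\overline{g(y)}$. It has dimension $|Z|$, and it contains the restrictions of the real polynomials. It carries the real symmetric bilinear form
\[
\langle g,g'\rangle=\sum_\Gamma\frac1{\kappa_\Gamma}\sum_{y\in Z_\Gamma}g(y)g'(y).
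\]

\begin{lemma}\label{lem:form}
\begin{enumerate}
\item This form is nondegenerate, and its signature is $2^n\deg(K,C)$.
\item If $g,g'$ are polynomials with $\deg g+\deg g'<2n$, then $\langle g,g'\rangle=0$.
\item Write $(1+t)^n\sum_jh_jt^j=\sum_{\nu=0}^{2n}b_\nu t^\nu$. Then $\mathcal B$ has a basis of monomials, exactly $b_\nu$ of which have degree $\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. The space $\mathcal B$ is the orthogonal sum of a line for each real point of $Z$, and of a plane for each pair of nonreal conjugate points. On such a plane the quadratic form is $2\operatorname{Re}(g(y)^2)/\kappa_\Gamma$, which is nondegenerate of signature $0$. If $\Gamma$ is not selected, then $Z_\Gamma$ has no real point. If $\Gamma$ is selected, its $2^n$ points are real and $\sign\kappa_\Gamma=w(\Gamma)$. We conclude by \eqref{eq:deg}.

2. It is enough to treat the case where $gg'=y^\alpha$ is a monomial with $|\alpha|<2n$. The sets $Z_\Gamma$ are stable under the sign changes of the coordinates, so all the inner sums vanish if some $\alpha_i$ is odd. Otherwise the inner sum is $2^n(\lambda^\Gamma)^{\alpha/2}$, and Lemma~\ref{lem:EJ} applies.

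3. Take a shelling, and consider the monomials
\[
g_{a,\sigma}=\prod_{i\in R_a}y_i\cdot\prod_{i\in\sigma}y_i,\qquad1\le a\le f,\quad\sigma\subset\Gamma_a .
\]
There are $2^nf=|Z|$ of them, and their degrees $|R_a|+|\sigma|$ are distributed as stated. The monomial $g_{a,\sigma}$ vanishes on $Z_{\Gamma_b}$ for $b<a$. On $Z_{\Gamma_a}$, the first product has no zero, and the $2^n$ products $\prod_{i\in\sigma}y_i$ are nonzero multiples of the distinct characters of the group of sign changes. Thus the matrix of the values of the $g_{a,\sigma}$ on $Z$ is block triangular, with invertible diagonal blocks.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Lemma~\ref{lem:form}, the basis monomials of degree less than $n$ span a totally isotropic subspace of dimension $s=\sum_{\nu<n}b_\nu$. The positive and negative indices of the form are therefore both at least $s$, and
\[
2^n|\deg(K,C)|\le\dim\mathcal B-2s .
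\]
The Dehn--Sommerville relations give $b_\nu=b_{2n-\nu}$. Hence the right-hand side is $b_n=\sum_j\binom njh_j$. With Lemma~\ref{lem:red}(2), this proves the first inequality, as well as $|\deg F|\le d(n,k)$. Since $h_j\le\binom{k+\min(j,n-j)}k$, we get $d(n,k)\le\Phi(n,k)$, and \eqref{eq:sym} gives $d(n,k)\le\Phi(k,n)$.
\end{proof}

\begin{remark}
For the cross-polytope we have $h_j=\binom nj$. So the degree of a nondegenerate linear complementarity map of order $n$ is at most $2^{-n}\binom{2n}n\sim2^n/\sqrt{\pi n}$ in absolute value. The examples of \cite{St} have degree asymptotic to $2^n/\sqrt{2\pi n}$, so this is optimal up to a factor $\sqrt2+o(1)$.
\end{remark}

\section{Three variables}\label{sec:three}

By Steinitz's theorem, every simplicial $2$-sphere is the boundary of a polytope. We can therefore build decorated $2$-spheres by gluing.

\begin{lemma}\label{lem:sum}
Let $(K,C)$ and $(K',C')$ be decorated $2$-spheres with $v$ and $v'$ vertices. Let $\Gamma$ be a positive facet of $K$, and $\Gamma'$ a negative facet of $K'$. Then there is a decorated $2$-sphere with $v+v'-3$ vertices and degree $\deg(K,C)+\deg(K',C')$, whose facets are those of $K$ and $K'$ other than $\Gamma$ and $\Gamma'$, with the same signs.
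\end{lemma}

\begin{proof}
Let $(i,j,l)$ and $(i',j',l')$ be positively oriented orderings of $\Gamma$ and $\Gamma'$. The linear map which sends $C'_{i'},C'_{l'},C'_{j'}$ to $C_i,C_j,C_l$ has positive determinant. Applying it to $C'$ changes neither the signs nor the degree. We then identify $i',l',j'$ with $i,j,l$, and we remove the two facets. The identification reverses orientations, so the connected sum is oriented. The two removed terms of \eqref{eq:deg} have the same cone and opposite signs, hence the degrees add.
\end{proof}

We need two building blocks. The first one is the boundary $\mathsf T$ of a tetrahedron, decorated by $e_1,e_2,e_3$ and $-e_1-e_2-e_3$. For a suitable orientation, its facets are all positive and its degree is $1$.

The second one is the boundary $\mathsf O$ of an octahedron, with pairs of opposite vertices $i,i'$ for $i=1,2,3$. We put $C_i=e_i$, and we take for $C_{i'}$ the $i$-th column of
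\[
G=\begin{pmatrix}1&-2&-2\\-2&1&-2\\-2&-2&1\end{pmatrix}.
\]
A facet is given by the set $I\subset\{1,2,3\}$ of its primed indices. We orient $\mathsf O$ so that $\Delta_I=(-1)^{|I|+1}\det G_{II}$. The principal minors of $G$ of sizes $0,1,2,3$ are $1,1,-3,-27$. Thus the facets with $|I|=0$ or $3$ are negative, and the six others are positive. The coordinates of $u=(1,1,1)$ on a facet with $|I|=0,1,2,3$ are respectively, up to order,
\[
(1,1,1),\qquad(1,3,3),\qquad(-1,-1,-3),\qquad(-\tfrac13,-\tfrac13,-\tfrac13).
\]
So $\mathsf O$ has degree $-1+3=2$.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Theorem~\ref{thm:A} gives $d(3,k)\le\frac18\big(2+6(k+1)\big)=\frac{3k}4+1$.

Glue $\mathsf T$ to one of the two negative facets of $\mathsf O$. We get a decorated sphere $\mathsf S$ with $7$ vertices and degree $3$, which still has a negative facet. A decorated sphere of positive degree has a positive facet, by \eqref{eq:deg}. Gluing $\mathsf S$ to this facet adds $4$ to the number of vertices and $3$ to the degree. Starting from $\mathsf T$, $\mathsf O$ and $\mathsf S$, we obtain for every $s\ge0$ the degrees
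\[
3s+1,\quad3s+2,\quad3s+3\qquad\text{with}\qquad4s+4,\quad4s+6,\quad4s+7\quad\text{vertices}.
\]
In other words, each degree $\delta\ge1$ occurs with $\lceil4(\delta-1)/3\rceil+4$ vertices. This number is at most $N=k+4$ exactly when $\delta\le\frac{3k}4+1$. The degree $0$ occurs when all the columns lie in an open half-space. We conclude by Lemma~\ref{lem:red}(1) and \eqref{eq:sym}.
\end{proof}

\begin{example}\label{ex:three}
Up to orientation, $\mathsf S$ is the decorated sphere of the map with components
\begin{align*}
f_1&=x^2+x^{-2}-2y^{-2}-2z^{-2}-xyz,\\
f_2&=y^2+y^{-2}-2x^{-2}-2z^{-2}-xyz,\\
f_3&=z^2+z^{-2}-2x^{-2}-2y^{-2}-xyz.
\end{align*}
This map, and its small generic perturbations, have degree $\pm3$. Since $f_1-f_2=(x^2-y^2)(1-3x^{-2}y^{-2})$, its positive zeros are easy to find. They are the three permutations of $(\xi,\xi,\sqrt3/\xi)$, where $\xi$ is the positive root of $\xi^4-3\sqrt3\,\xi^3-3$.
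\end{example}

\section{Many monomials}\label{sec:many}

Let $n\ge2$, $m=\lfloor n/2\rfloor$ and $r=\lceil n/2\rceil$. We construct a decorated sphere for which we control a family of facets, called good, of size close to $M(n,N)$. The Upper Bound Theorem will then take care of the other facets.

\subsection{The polytope}
Fix integers $\rho\ge1$ and $b\ge m$. Let $\Lambda$ be the set of the $2\rho+4$ symbols $p_a,q_a$, $1\le a\le\rho+2$. For $j\in[m]$, we define an injective map $x_j\colon\Lambda\to\mathbb Z_{>0}$ by
\[
\big(x_j(p_a),x_j(q_a)\big)=\begin{cases}(2a,\ 2a+3)&\text{if $m-j$ is even},\\(2a+3,\ 2a)&\text{if $m-j$ is odd}.\end{cases}
\]
The pairs $\{p_a,q_{a-\delta}\}$ on which $x_j$ takes consecutive values are of two \emph{types}. The type is $\beta=1$ if $x_j(p_a)<x_j(q_{a-\delta})$, and $\beta=0$ otherwise. The values of $\delta$ are as follows:
\begin{equation}\label{eq:types}
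\begin{array}{c|cc|c}
&\beta=1&\beta=0&2/\delta\\ \hline
m-j\ \text{even}&\delta=1&\delta=2&\beta+1\\
m-j\ \text{odd}&\delta=-2&\delta=-1&\beta-2
\end{array}
\end{equation}
For each $j$ we choose $\rho$ pairs of each type, and we call them the \emph{$j$-pairs}. A \emph{good set} is a subset of $[b]\times\Lambda$ of the form
\[
\Gamma=\bigcup_{j=1}^m\{s_j\}\times\pi_j,\qquad s_1<\dots<s_m,\qquad\pi_j\ \text{a $j$-pair}.
\]
We order its elements by increasing $j$, and within $\pi_j$ by increasing $x_j$.

\begin{lemma}\label{lem:polytope}
There is a simplicial $2m$-polytope, with vertices labelled by elements of $[b]\times\Lambda$, of which all the good sets are facets. These ordered facets all have the same orientation.
\end{lemma}

\begin{proof}
For $t>0$ and $(s,i)\in[b]\times\Lambda$, define $v_{s,i}=(v^0,\dots,v^{2m})\in\R^{2m+1}$ by
\[
v^0=1,\qquad v^{2j-1}=t^sx_j(i)\,v^{2j-2},\qquad v^{2j}=t^sx_j(i)\,v^{2j-1}\qquad(j\in[m]).
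\]
We claim that, for $t$ large, the determinant of the $2m$ vectors of a good set $\Gamma$, followed by any other vector $v_{s,i}$, is positive. This proves the lemma: it suffices to perturb the points $(v^1,\dots,v^{2m})$ slightly and to take their convex hull.

Fix $\Gamma$. Multiply the coordinates by suitable powers of $t$, so that the ratios $v^{2j-1}/v^{2j-2}$ and $v^{2j}/v^{2j-1}$ become $t^{s-s_j}x_j(i)$. After a positive rescaling of each vector, $v_{s,i}$ has a limit as $t\to\infty$, namely
\[
\begin{cases}e_{2j-2}+x_j(i)\,e_{2j-1}+x_j(i)^2e_{2j}&\text{if }s=s_j,\\
e_{2j}&\text{if }s\notin\{s_1,\dots,s_m\}\text{ and }j=\#\{j':\ s_{j'}<s\}.\end{cases}
\]
These operations preserve the signs of the determinants, so it is enough to prove the claim for the limit vectors. Let $\alpha_j$ and $\alpha_j+1$ be the values of $x_j$ on $\pi_j$. Define a linear form $\phi=(\phi_0,\dots,\phi_{2m})$ by $\phi_0=1$ and by the polynomial identities
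\[
\phi_{2j-2}+\phi_{2j-1}x+\phi_{2j}x^2=\phi_{2j-2}\Big(1-\frac x{\alpha_j}\Big)\Big(1-\frac x{\alpha_j+1}\Big).
\]
All the $\phi_{2j}$ are positive, and $x_j$ is injective with integer values. Hence $\phi$ vanishes on the limit vectors of $\Gamma$ and is positive on all the others. The minor of the limit vectors of $\Gamma$ on the coordinates $0,\dots,2m-1$ is block triangular, with diagonal blocks $\left(\begin{smallmatrix}1&1\\\alpha_j&\alpha_j+1\end{smallmatrix}\right)$, so it equals $1$. The determinant of these vectors followed by a vector $v$ is therefore $\phi(v)/\phi_{2m}$, and the claim follows.
\end{proof}

\subsection{The decoration}
Let $W$ be the space of the linear forms on the pairs $(f,g)$ of real polynomials in one variable with $\deg f\le m$ and $\deg g\le m-1$. It has dimension $2m+1$. Denote by $f_m$ and $g_{m-1}$ the coefficients of degrees $m$ and $m-1$ of $f$ and $g$. For $\varepsilon>0$ and $\theta\in\R$, we consider the following elements of $W$:
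\begin{align*}
C_{s,p_a}&=f(s)+\varepsilon\big(f'(s)+a\,g(s)\big),& u&=f_m,\\
C_{s,q_a}&=-f(s)+\varepsilon\big(f'(s)-a\,g(s)\big),& U_\theta&=-\theta f_m-g_{m-1}.
\end{align*}
For a good set $\Gamma$, let $\beta_j$ and $\delta_j$ be the numbers attached to $\pi_j$, and put $\xi(\Gamma)=\sum_j2/\delta_j$. By \eqref{eq:types}, $\xi(\Gamma)=\xi_0+\sum_j\beta_j$, where the integer $\xi_0$ only depends on $m$.

\begin{lemma}\label{lem:threshold}
Let $\theta\notin\mathbb Z$, and let $\varepsilon$ be small enough. For every good set $\Gamma$, the ordered vectors $C_i$, $i\in\Gamma$, followed by $U_\theta$, form a basis of $W$. All the coordinates of $u$ in this basis have the sign of $\xi(\Gamma)-\theta$. The determinant of this basis has the sign
\[
\pm(-1)^{\beta_1+\dots+\beta_m}\sign\big(\xi(\Gamma)-\theta\big),
\]
where $\pm$ depends neither on $\Gamma$ nor on $\theta$.
\end{lemma}

\begin{proof}
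Put $X_j=f(s_j)$ and $Y_j=2f'(s_j)+\delta_jg(s_j)$. If $C_p$ and $C_q$ are the two vectors attached to $\{s_j\}\times\pi_j$, then
\begin{equation}\label{eq:XY}
C_p=X_j+O(\varepsilon),\qquad C_p+C_q=\varepsilon Y_j .
\end{equation}
The forms $X_j$ and $u$ only involve $f$. Hence $\det(X_1,Y_1,\dots,X_m,Y_m,u)$ is, up to a fixed sign, the product of $\delta_1\cdots\delta_m$ by the square of the Vandermonde determinant of the $s_j$. Since $\sign\delta_j=(-1)^{m-j}$, it is nonzero, and its sign does not depend on $\Gamma$.

Let $\omega(z)=\prod_j(z-s_j)$. The numbers $\mu_j=1/(\delta_j\omega'(s_j))$ are positive, because $\omega'(s_j)$ also has the sign $(-1)^{m-j}$. By Lagrange interpolation, $\sum_jg(s_j)/\omega'(s_j)=g_{m-1}$. It follows that the form $\sum_j\mu_jY_j+U_\theta$ takes the value $(\xi(\Gamma)-\theta)f_m$ on the pairs $(f,g)$ with $f=f_m\omega$. These pairs are the common zeros of the $X_j$. So there are real numbers $\eta_j$ such that
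\[
\big(\xi(\Gamma)-\theta\big)\,u=\sum_j\eta_jX_j+\sum_j\mu_jY_j+U_\theta .
\]
In particular, replacing $u$ by $U_\theta$ multiplies the above determinant by $\xi(\Gamma)-\theta$.

By \eqref{eq:XY}, the vectors $C_p,C_q$ and $U_\theta$ form a basis for $\varepsilon$ small. The coordinates of $(\xi(\Gamma)-\theta)u$ in this basis are $\mu_j/\varepsilon+O(1)$ on both $C_p$ and $C_q$, and $1+O(\varepsilon)$ on $U_\theta$. They are all positive. With each pair in the order $C_p,C_q$, the determinant of the basis is
\[
\varepsilon^m\big(\det(X_1,Y_1,\dots,X_m,Y_m,U_\theta)+O(\varepsilon)\big).
\]
The order of $\Gamma$ differs from this one by a transposition for each $j$ with $\beta_j=0$, which gives the stated sign.
\end{proof}

\begin{proposition}\label{prop:many}
Assume that $b(2\rho+4)+2\le N$, and put $G=(2\rho)^m2^{r-m}\binom bm$. Then
\[
d(n,k)\ge\tfrac12\gamma_{\lfloor r/2\rfloor}\,G-\big(M(n,N)-G\big).
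\]
\end{proposition}

\begin{proof}
Let $J=\lfloor(r-1)/2\rfloor$ and $\theta=\xi_0+J+\frac12$.

If $n=2m$, let $K$ be the boundary of the polytope of Lemma~\ref{lem:polytope}. We decorate it by the images of the $C_{s,i}$ in $W/\R U_\theta\cong\R^n$, where the determinant is $\det(\,\cdot\,,U_\theta)$. The good facets are the good sets.

If $n=2m+1$, let $K$ be the boundary of a bipyramid over this polytope, with apexes $o_0$ and $o_1$. We decorate it in $W$, with $C_{o_\beta}=U_{\theta-\beta}$. The good facets are the sets $\Gamma\cup\{o_\beta\}$ with $\Gamma$ good, and we put $\beta_r=\beta$ for them. Changing the apex reverses the orientation.

In both cases there are $G$ good facets, and each vector $(\beta_1,\dots,\beta_r)\in\{0,1\}^r$ occurs for $2^{-r}G$ of them. By Lemma~\ref{lem:threshold}, a good facet is selected by $u$ if and only if $\beta_1+\dots+\beta_r>J$. Its sign is then $(-1)^{\beta_1+\dots+\beta_r}$, up to a global sign. These properties persist after a small generic perturbation of $C$ and $u$, which makes $(K,C)$ a decorated sphere to which \eqref{eq:deg} applies. The contribution of the good facets has absolute value
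\[
2^{-r}G\,\Big|\sum_{j>J}(-1)^j\binom rj\Big|=2^{-r}\binom{r-1}J\,G=\tfrac12\gamma_{\lfloor r/2\rfloor}\,G .
\]
There are at most $M(n,N)-G$ other facets, and each contributes at most $1$ in absolute value.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
The upper bound follows from Theorem~\ref{thm:A}, since $2^{-n}\binom nj\le\gamma_r$ for all $j$.

The lower bound is clear for $n=1$. Taking $c\ge10$, it is also trivial for $k<100n^3$. So let $n\ge2$ and $k\ge100n^3$, and choose
\[
\rho=\big\lceil\sqrt{N/m}\,\big\rceil,\qquad b=\Big\lfloor\frac{N-2}{2\rho+4}\Big\rfloor .
\]
Then $b\ge m$, and $b$ lies between two absolute positive multiples of $\sqrt{Nm}$. Moreover $N-2\rho b<4b+2\rho+6=O(\sqrt{Nm})$. We have
\[
M(2m,N)=\frac N{N-m}\binom{N-m}m,\qquad M(2m+1,N)=2\binom{N-m-1}m,
\]
so that $M(n,N)\le2^{r-m}N^m/m!$. Hence
\[
\frac G{M(n,N)}\ge\Big(\frac{2\rho b}N\Big)^m\prod_{i<m}\Big(1-\frac ib\Big)\ge1-m\,\frac{N-2\rho b}N-\frac{m^2}{2b}=1-O\Big(\frac{m^{3/2}}{\sqrt N}\Big),
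\]
with an absolute implied constant. Proposition~\ref{prop:many} now gives the lower bound.

It remains to compare the two constants. Their ratio is $1$ for $r=1$. For $r\ge2$, put $s=\lfloor r/2\rfloor$, so that $\gamma_r\le\gamma_{2s}$. We have $\gamma_2/\gamma_1=\frac34$, and for $s\ge2$
\[
\Big(\frac{\gamma_{2s}}{\gamma_s}\Big)^2=\prod_{j=s+1}^{2s}\Big(\frac{2j-1}{2j}\Big)^2\le\prod_{j=s+1}^{2s}\frac{2j-1}{2j+1}=\frac{2s+1}{4s+1}\le\frac59<\Big(\frac34\Big)^2 .
\]
Thus the ratio is at most $3/2$. The other assertions follow from $\gamma_s\sim1/\sqrt{\pi s}$ and $\gamma_s\le1/\sqrt{\pi s}$.
\end{proof}

\section{Cyclic polytopes and bimatrix games}\label{sec:games}

The following observation turns an unsigned count into a large degree.

\begin{lemma}\label{lem:jump}
Let $\mathcal E$ be a finite set, and let $S\colon\mathcal E\to\R$ take at most $\nu$ values. Let $w\colon\mathcal E\to\{\pm1\}$ be constant on the fibres of $S$. Then
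\[
\Big|\sum_{S(\Gamma)>\theta}w(\Gamma)\Big|\ge\frac{|\mathcal E|}{2\nu}
\]
for all $\theta$ in some nonempty open interval.
\end{lemma}

\begin{proof}
Some fibre has at least $|\mathcal E|/\nu$ elements. When $\theta$ crosses the corresponding value, the sum jumps by at least this number.
\end{proof}

\subsection{Cyclic polytopes}

\begin{proof}[Proof of Theorem~\ref{thm:D}(1)]
By Lemma~\ref{lem:red}(3), we may assume that $n=2m$ and $k=2l$. Put $L=m+l$. Let $K$ be the boundary of the cyclic $n$-polytope whose $N=2L+1$ vertices are, in this order,
\[
0,\ p_1,\ q_1,\ p_2,\ q_2,\ \dots,\ p_L,\ q_L .
\]
By Gale's evenness condition, the facets which avoid $0$ are the unions of $m$ disjoint pairs, each of which is \emph{short}, of the form $\{p_a,q_a\}$, or \emph{long}, of the form $\{q_a,p_{a+1}\}$. Listed in the above order, these facets all have the same orientation, since the Vandermonde determinant obtained by adding the vertex $0$ has a fixed sign.

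In the two decorations below we put $C_0=-u$, with $u=\pm e_n$. The determinants of the facets containing $0$ are then nonzero Vandermonde determinants, and their cones do not contain $u$. We also use the following identities, for $t_1<\dots<t_n$ and $\omega(z)=\prod_i(z-t_i)$:
\begin{equation}\label{eq:lagrange}
\sum_i\frac{t_i^\nu}{\omega'(t_i)}=\begin{cases}0&\text{if }0\le\nu\le n-2,\\1&\text{if }\nu=n-1,\\t_1+\dots+t_n&\text{if }\nu=n.\end{cases}
\end{equation}

\emph{The binomial bound.} Let $\chi(t)=(1,t,\dots,t^{n-1})$, $C_{p_a}=\chi(2a)$, $C_{q_a}=-\chi(2a+1)$ and $u=-e_n$. By \eqref{eq:lagrange}, a facet is selected if and only if its letters read $p,q,\dots,p,q$, that is, if and only if all its pairs are short. There are $\binom Lm$ such facets, and they have the same sign.

\emph{The Delannoy bound.} For $\theta\notin\mathbb Z$, let
\[
\chi_\theta(t)=(1,t,\dots,t^{n-2},\,t^n-\theta t^{n-1}),\qquad C_{q_a}=-\chi_\theta(2a),\qquad C_{p_a}=\chi_\theta(2a+1),\qquad u=e_n .
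\]
Consider a facet $\Gamma$ which avoids $0$. Let $t_1<\dots<t_n$ be the parameters of its vertices, and let $S(\Gamma)$ be their sum. Then
\[
\sum_i\frac{\chi_\theta(t_i)}{\omega'(t_i)}=(S(\Gamma)-\theta)\,u,\qquad
\det\big(\chi_\theta(t_1),\dots,\chi_\theta(t_n)\big)=(S(\Gamma)-\theta)\prod_{i<j}(t_j-t_i).
\]
In each pair, the letter $q$ has the smaller parameter. Hence $\Gamma$ is selected if and only if $S(\Gamma)>\theta$ and its letters, ordered by their parameters, read $q,p,\dots,q,p$. Let $\mathcal E$ be the set of the facets which satisfy this last condition.

Attach the set $\{a\}$ to the short pair $\{p_a,q_a\}$, and the set $\{a,a+1\}$ to the long pair $\{q_a,p_{a+1}\}$. Then $\Gamma\in\mathcal E$ if and only if the $m$ subsets of $[L]$ attached to its pairs are disjoint. With $j$ long pairs, there are $m-j$ short pairs and $l-j$ uncovered elements, to be arranged in any order. So $|\mathcal E|=D(m,l)$.

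Sorting the vertices of $\Gamma\in\mathcal E$ by their parameters transposes the short pairs and nothing else. If $\Gamma$ is selected and has $j$ long pairs, its sign is therefore $(-1)^j$, up to a global sign. A short pair contributes $4a+1$ to $S(\Gamma)$, and a long pair $4a+3$. Thus $S(\Gamma)\equiv m+2j\pmod4$, and $S(\Gamma)$ determines the sign. The contribution of the $i$-th pair lies between $4i+1$ and $4(l+i)+1$, so $S$ takes at most $2ml+1$ values on $\mathcal E$. By \eqref{eq:deg} and Lemma~\ref{lem:jump}, some $\theta$ gives a degree of absolute value at least $D(m,l)/(4ml+2)$.
\end{proof}

\subsection{Bimatrix games}
We recall the polyhedral description of equilibria \cite{vS}, see also \cite[Section~2.1]{ITS}. After adding a constant to the payoffs, an $n\times n$ game $(A,B)$ gives two polytopes
\[
\{x\in\R^n:\ x\ge0,\ B^Tx\le\mathbf1\},\qquad\{y\in\R^n:\ Ay\le\mathbf1,\ y\ge0\}.
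\]
The inequalities of each are labelled by $1,\dots,2n$, in the order written, and the labels of a point are those of its tight inequalities. The game is nondegenerate if no point has more than $n$ labels. The Nash equilibria then correspond to the pairs of vertices with complementary sets of labels, other than $(0,0)$.

Conversely, take two $n$-polytopes, each given by $2n$ labelled inequalities of which at most $n$ are tight at any point, and which have a complementary pair of vertices. Using as coordinates the slacks of the inequalities which are tight at this pair, and renumbering the labels, we put them in the above form. So they come from a nondegenerate game \cite[Proposition~2.1]{vS}. Hence $E^*(n)=E(n)+1$ is the largest number of complementary pairs for two such polytopes.

\begin{proposition}\label{prop:games}
For $n\ge2$ and $t\ge1$,
\[
2\,d(n,n-1)\le E^*(n),\qquad d(tn,tn-1)\ge\frac{E^*(n)^t}{2\,(t+1)^{E^*(n)}} .
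\]
\end{proposition}

\begin{proof}
Let $F$ be generic, with $2n$ monomials and $\deg F\ne0$, and let $u$ be generic. After a translation, $0$ is interior to $P$. Consider
\[
P^*=\{x:\ \langle a_i,x\rangle\le1,\ i\in[2n]\},\qquad Q=\Big\{\lambda\in\R^{2n}:\ \lambda\ge0,\ C\lambda\in\R u,\ \sum_i\lambda_i=1\Big\}.
\]
Both are $n$-polytopes given by $2n$ inequalities, and by genericity at most $n$ of them are tight at any point. A facet $\Gamma$ of $P$ gives a vertex of $P^*$ with labels $\Gamma$. If $\Gamma$ is selected by $u$ or by $-u$, it also gives a vertex of $Q$ with support $\Gamma$, hence a complementary pair. By \eqref{eq:deg}, there are at least $2|\deg F|$ such facets. This proves the first inequality.

For the second one, take a nondegenerate game $(A,B)$ with positive payoffs and $E^*(n)$ complementary pairs. Let $K$ be the boundary of the polar of its first polytope, and put $C=(I\ \ A)$ and $u=\mathbf1$. The second polytope is $\{\lambda\ge0:\ C\lambda=u\}$. So the complementary pairs correspond to the facets $\Gamma$ of $K$ for which the columns $C_i$, $i\in\Gamma$, form a basis in which $u$ has positive coordinates.

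Perturb $C$ into a generic matrix with positive entries. Then $(K,C)$ is a decorated sphere, and $u$ selects $E^*(n)$ facets. We may assume that the vectors $\lambda^\Gamma$ are linearly independent over $\mathbb Q$. Indeed, as a rational function of $C$, the vector $\lambda^\Gamma$ has a pole along the irreducible hypersurface $\{\Delta_\Gamma=0\}$, and the others do not. Choose a linear form $\ell$ on $\R^{2n}$ such that the numbers $\ell(\lambda^\Gamma)$ are also linearly independent over $\mathbb Q$.

Let $\hat K$ be the join of $t$ copies of $K$. It is the boundary of a simplicial $tn$-polytope with at most $2tn$ vertices. Put $\hat C=C\oplus\dots\oplus C$ and $\hat u=(u,\dots,u)$. For a facet $\hat\Gamma=(\Gamma_1,\dots,\Gamma_t)$, the coordinate vector of $\hat u$ is $\hat\lambda=(\lambda^{\Gamma_1},\dots,\lambda^{\Gamma_t})$, and the sign is $\prod_iw(\Gamma_i)$, up to a global sign. Put $S(\hat\Gamma)=\sum_i\ell(\lambda^{\Gamma_i})$. Let $\hat c$ be the first row of $\hat C$, so that $\hat c\,\hat\lambda=1$, and consider the rank one modification
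\[
C_\theta=\hat C+\hat u\,\big((\ell,\dots,\ell)-(1+\theta)\,\hat c\big).
\]
Then $C_\theta\hat\lambda=(S(\hat\Gamma)-\theta)\,\hat u$, and the determinant of $\hat\Gamma$ is multiplied by $S(\hat\Gamma)-\theta$. The vector $\hat\lambda$ has a positive coordinate, because the entries of $C$ are positive. So, for $\theta$ not a value of $S$, the facet $\hat\Gamma$ is selected for $C_\theta$ if and only if all the $\Gamma_i$ are selected for $C$ and $S(\hat\Gamma)>\theta$. In this case its sign is unchanged.

There are $E^*(n)^t$ tuples of selected facets. The number $S(\hat\Gamma)$ determines the multiset $\{\Gamma_1,\dots,\Gamma_t\}$, hence the sign, and it takes at most $(t+1)^{E^*(n)}$ values on these tuples. We conclude by Lemma~\ref{lem:jump} and Lemma~\ref{lem:red}(1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}(2)]
Let $\alpha=\sup_{n\ge2}E^*(n)^{1/n}$, which is finite since $E^*(n)\le4^n$. Letting $t\to\infty$ in Proposition~\ref{prop:games}, and using the monotonicity of $d$, we get $\liminf_nd(n,n)^{1/n}\ge\alpha$. On the other hand,
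\[
2\,d(n-1,n-1)\le2\,d(n,n-1)\le E^*(n)\le\alpha^n .
\]
Therefore $d(n,n)^{1/n}$ and $E^*(n)^{1/n}$ both tend to $\alpha$, and so does $E(n)^{1/n}$.
\end{proof}

\end{document}
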